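\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\Sing}{\mathcal{S}}
\newcommand{\rcd}{\mathrm{RCD}}
\newcommand{\ncrcd}{\mathrm{ncRCD}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\makeatletter
\renewcommand\subsubsection{\@startsection{subsubsection}{3}{\z@}%
  {.5\linespacing\@plus.7\linespacing}{-.5em}{\normalfont\bfseries}}
\makeatother

\title[A short proof of Lipschitz volume rigidity]
{A short proof of Lipschitz volume rigidity for\\
non-collapsed $\rm RCD$ spaces with boundary}
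\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Li, Pasqualetto and Qian on
measure-preserving $1$-Lipschitz maps between non-collapsed $\rcd(K,N)$ spaces
with possibly non-empty boundary. A minimization argument and the
Bishop--Gromov inequality show that generic geodesics of the target can be
lifted until the lift reaches the boundary of the domain. Rigidity on the
interior and the criterion for global rigidity follow from this fact, and a
blow-up then gives the preservation of lengths. The argument does not invoke
rectifiability, the area formula, Reifenberg's theorem or invariance of domain.
\end{abstract}

\keywords{Lipschitz-volume rigidity; non-collapsed $\rcd(K,N)$ spaces;
Bishop--Gromov inequality; lifting of geodesics.}
\subjclass[2020]{53C23, 53C24}

\maketitle
\tableofcontents

\section{Introduction}

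A $1$-Lipschitz map $f\colon X\to Y$ cannot increase the Hausdorff measure of
any set. Lipschitz-volume rigidity is the principle that a map which loses no
volume should not shorten distances either. For $N$-dimensional spaces, of
finite or infinite volume, the hypothesis reads
\begin{equation}\label{eq:measure}
  f_\#\Hm^N_X=\Hm^N_Y|_{f(X)}.
\end{equation}
The principle is classical for closed Riemannian manifolds. It is false for
arbitrary length spaces, in which distances can be shortened along a null set
\cite[Example~1.5]{Li15}.

Under lower curvature bounds, rigidity was proved by Li \cite{Li15} for
Alexandrov spaces and by Li and Wang \cite{LW14} for non-collapsed Ricci limit
spaces, the latter extending a result of Bessi\`eres, Besson, Courtois and Gallot
\cite{BBCG12}. Connell et al.\ \cite[Theorem~1.8]{CDNPSW24} carried the argument
of \cite{LW14} over to non-collapsed $\rcd(K,N)$ spaces with empty boundary and
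$N\geq3$. Recently, Li, Pasqualetto and Qian \cite{LPQ26} settled the general
non-collapsed case, in which both spaces may have boundary. The purpose of this
paper is to give a simpler proof of their theorem.

Throughout, an $\ncrcd(K,N)$ space is an $\rcd(K,N)$ space $(Z,d_Z,\Hm^N_Z)$ in
which $\Hm^N_Z$ has full support. Its boundary $\partial Z$ is that of
De~Philippis and Gigli \cite{DPG18}, recalled in Section~\ref{sec:prelim}, and
its interior is $Z^\circ\coloneqq Z\setminus\partial Z$. Given $A\subset Z$, we
write $d^\ell_A(a,b)\in[0,\infty]$ for the infimum of the lengths of the curves
in $A$ from $a$ to $b$.

\begin{theorem}[Lipschitz-volume rigidity, {\cite[Theorem~1.3]{LPQ26}}]
\label{thm:main}
Fix $K\in\R$ and $N\in\N$. Suppose that $f\colon X\to Y$ is a $1$-Lipschitz map
between $\ncrcd(K,N)$ spaces for which \eqref{eq:measure} holds. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
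\item every rectifiable curve $\gamma$ in $X$ has the same length as
  $f\circ\gamma$;
\item the restriction $f|_{X^\circ}\colon X^\circ\to Y$ is open, and it is an
  isometry from $(X^\circ,d_X)$ onto $\bigl(f(X^\circ),d^\ell_{f(X^\circ)}\bigr)$;
\item each of the following three statements implies the other two:
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item $f(\partial X)\subseteq\partial Y$;
  \item $f(X^\circ)=Y^\circ$ and $f(\partial X)=\partial Y$;
  \item $f$ is an isometry from $(X,d_X)$ onto $(Y,d_Y)$.
  \end{enumerate}
\end{enumerate}
\end{theorem}

As noted in \cite{LPQ26}, wrapping a segment once around a circle of the same
length shows that $d^\ell_{f(X^\circ)}$ cannot be replaced by $d_Y$ in (b). When
$X$ has no boundary, (i) holds trivially.

\begin{corollary}[Rigidity without boundary, {\cite[Corollary~1.4]{LPQ26}}]
\label{cor:boundaryless}
If $\partial X=\varnothing$ in Theorem~\ref{thm:main}, then $f$ is an isometry
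onto $Y$, and $\partial Y=\varnothing$.
\end{corollary}

The proof in \cite{LPQ26} first shows that $f$ is injective and biLipschitz near
regular points, and obtains openness there from Reifenberg's theorem and
invariance of domain. It then applies a rigidity theorem for rectifiable spaces,
which rests on metric differentiation, the area formula, porous sets and the
lip-to-Lip property. Further arguments are needed for openness at singular
interior points and for the lengths of curves under the inverse map.

We bypass these steps by solving the equation $f(z)=y$ first. Given a regular
point $x$, a point $y$ near $f(x)$ and $\Lambda>1$, we minimize
\[
  d_X(x,\cdot)+\Lambda\,d_Y(f(\cdot),y).
\]
If a minimizer $z$ did not solve the equation, then $f(B_r(z))$ would miss a
definite fraction of $B_r(f(z))$ for all small $r$. This is impossible, because
$z$ has almost maximal volume density. We can therefore lift generic geodesics
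of $Y$, and we obtain for \emph{all} $x\in X$ and $y\in Y$ a point $z$ such that
\[
  d_X(x,z)+d_Y(f(z),y)\leq d_Y(f(x),y),
  \qquad z\in f^{-1}(y)\cup\partial X.
\]
This inequality is the core of the paper. It gives openness, injectivity and
local isometry on all of $X^\circ$ at once, and it also yields (c). A blow-up is
needed only for (a).

Several ingredients come from earlier work. Minimizing a penalized distance is
the usual way to prove open mapping theorems in metric spaces; see
\cite{Iof00,Lyt06}. What we add is that volume comparison supplies the required
descent, with $\Lambda$ arbitrarily close to $1$. The use of geodesics that avoid
the image of the singular set is due to Li and Wang \cite{LW14}, and the
existence of such geodesics goes back to Cheeger and Colding \cite{CC00}. The
deduction of injectivity from openness and the blow-up argument for (a) follow
\cite[Lemma~3.9 and Theorem~3.6]{LPQ26}. All these steps are proved below. We
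quote only general facts about a single $\ncrcd$ space, each of which is also
used in \cite{LPQ26}. The theorems of \cite{LPQ26} on rectifiable spaces and on
almost rigidity are neither used nor reproved here.

Section~\ref{sec:prelim} lists the quoted facts, and Section~\ref{sec:lifting}
proves the inequality above. Sections~\ref{sec:interior} and~\ref{sec:length}
treat the interior and the lengths of curves. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

\section{Lipschitz volume rigidity for non-collapsed RCD spaces}

Lowering $K$ weakens the $\rcd(K,N)$ condition, so we may assume $K\leq0$. Balls
are open, and geodesics are minimizing curves of constant speed.

\subsection{Preliminaries on RCD spaces}\label{sec:prelim}

Let $Z$ be an $\ncrcd(K,N)$ space. It is proper and geodesic. Denote by
$\Sing^k_Z$ the set of points at which no tangent cone splits off $\R^{k+1}$,
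with $\Sing^{-1}_Z\coloneqq\varnothing$. The \textbf{regular set} and the
\textbf{boundary} of $Z$ are
\[
  \Reg(Z)\coloneqq Z\setminus\Sing^{N-1}_Z,\qquad
  \partial Z\coloneqq\overline{\Sing^{N-1}_Z\setminus\Sing^{N-2}_Z}.
\]
Both notions are local and invariant under rescaling of the distance.

\subsubsection*{Quoted results}
We use the following six facts. For $N=1$ they are elementary, since $Z$ is then
a circle or a closed, possibly unbounded, interval \cite[Corollary~1.2]{KL16}.

\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=3em,itemsep=3pt]
\item\label{F:BG} \emph{Bishop--Gromov inequality} \cite[Theorem~2.3]{Stu06}.
Let $v(r)$ be the volume of a ball of radius $r$ in the $N$-dimensional model
space of Ricci curvature $K$, so that $v(r)\sim\omega_Nr^N$ as $r\to0$. For every
$z\in Z$, the ratio $\Hm^N_Z(B_r(z))/v(r)$ is nonincreasing in $r$. Its limit as
$r\to0$ is the \textbf{density} $\theta_Z(z)>0$.

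\item\label{F:density} \emph{Density} \cite[Corollary~1.7 and Lemma~2.2]{DPG18}.
The function $\theta_Z$ is lower semicontinuous, is at most $1$, and equals $1$
exactly on $\Reg(Z)$. On $\partial Z$ it is at most $1/2$
\cite[Remark~6.4]{BNS22}. In particular, $\Reg(Z)\subset Z^\circ$.

\item\label{F:strata} \emph{Stratification} \cite[Theorem~1.8]{DPG18}.
The set $\Sing^k_Z$ has Hausdorff dimension at most $k$. Hence $\Reg(Z)$ is dense
and, since $Z^\circ\setminus\Reg(Z)\subset\Sing^{N-2}_Z$,
\[
  \Hm^{N-1}_Z\bigl(Z^\circ\setminus\Reg(Z)\bigr)=0.
\]

\item\label{F:MCP} \emph{Measure contraction} \cite{Oht07},
\cite[Corollary~1.5]{GRS16}. Let $p\in Z$, and let $A\subset Z$ be non-empty,
open and bounded. There is a Borel probability measure $\pi$ on the geodesics
$\sigma\colon[0,1]\to Z$ with $\sigma_0=p$ and $\sigma_1\in A$ such that, writing
$e_t(\sigma)\coloneqq\sigma_t$, for each $\tau\in(0,1)$ we have
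$(e_t)_\#\pi\leq C_\tau\Hm^N_Z$ for some $C_\tau<\infty$ and all $t\in[\tau,1]$.

\item\label{F:cones} \emph{Tangent cones}
\cite[Theorem~1.2 and Proposition~2.8]{DPG18}. Let $z\in Z$ and $r_i\to0$. A
subsequence of the spaces $(Z,r_i^{-1}d_Z,r_i^{-N}\Hm^N_Z,z)$ converges in the
pointed measured Gromov--Hausdorff sense to an $\ncrcd(0,N)$ space. The limit is
a Euclidean cone whose vertex is the base point.

\item\label{F:convex} \emph{Almost everywhere convexity}
\cite[Theorem~6.5]{Den25}. Almost every pair of points of $Z$, with respect to
$\Hm^N_Z\times\Hm^N_Z$, is joined by a geodesic contained in $\Reg(Z)$.
\end{enumerate}

\subsubsection*{Generic geodesics}
The next two lemmas are known. For the first, see \cite[Corollary~6.2]{KZ22} and
\cite[Lemma~3.10]{LPQ26}. For versions of the second, see
\cite[Lemma~3.1]{CC00}, \cite[Corollary~A.8]{KM21} and \cite[Lemma~3.7]{LPQ26}.

\begin{lemma}\label{lem:interior-metric}
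We have $d^\ell_{Z^\circ}=d_Z$ on $Z^\circ$. In particular, $Z^\circ$ is
connected.
\end{lemma}

\begin{proof}
Let $a,b\in Z^\circ$, and let $\delta>0$ be so small that $B_\delta(a)$ and
$B_\delta(b)$ lie in $Z^\circ$. By \ref{F:convex}, some geodesic in
$\Reg(Z)\subset Z^\circ$ joins these two balls. Adding a radial geodesic in each
ball gives $d^\ell_{Z^\circ}(a,b)\leq d_Z(a,b)+4\delta$. Now let $\delta\to0$.
\end{proof}

\begin{lemma}[Avoiding small sets]\label{lem:avoid}
Let $p\in Z$, and let $E\subset Z$ satisfy $\Hm^{N-1}_Z(E)=0$. Every ball
$A\subset Z$ contains the endpoint of a geodesic $\sigma\colon[0,1]\to Z$ with
$\sigma_0=p$ and $\sigma_t\notin E$ for all $t>0$.
\end{lemma}

\begin{proof}
Take $\pi$ as in \ref{F:MCP} and $D>0$ with $A\subset B_D(p)$, so that the
geodesics in question have speed less than $D$. Fix $\tau\in(0,1/2)$, and let
$q\in Z$ and $0<r<\tau D$. If $\sigma_t\in B_r(q)$ for some $t\geq2\tau$, then
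$\sigma$ stays in $B_{2r}(q)$ during $[t-r/D,t]\subset[\tau,1]$. By Fubini's
theorem, \ref{F:BG} and $\theta_Z\leq1$, the $\pi$-measure of the set of such
$\sigma$ is at most
\[
  \frac Dr\int_\tau^1(e_t)_\#\pi\bigl(B_{2r}(q)\bigr)\,\mathrm dt
  \leq\frac Dr\,C_\tau\,v(2r)\leq Cr^{N-1},
\]
with $C$ independent of $q$ and $r$. We can cover $E$ by countably many balls
$B_{r_j}(q_j)$ with $r_j<\tau D$ and $\sum_jr_j^{N-1}$ arbitrarily small. Hence
$\pi$-almost every geodesic avoids $E$ during $[2\tau,1]$. Letting $\tau\to0$
along a sequence, we see that $\pi$-almost every geodesic has the required
property.
\end{proof}

\subsection{Lifting of geodesics}\label{sec:lifting}

From now on, $f\colon X\to Y$ is a $1$-Lipschitz map between $\ncrcd(K,N)$ spaces
such that
\begin{equation}\label{eq:volume}
  \Hm^N_X\bigl(f^{-1}(B)\bigr)\leq\Hm^N_Y(B)
  \qquad\text{for every Borel set }B\subset Y.
\end{equation}
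This is the only consequence of \eqref{eq:measure} that we need.

\begin{lemma}[Solving $f(z)=y$ near a regular point]\label{lem:solve}
Let $x\in\Reg(X)$ and $\Lambda>1$. For every $y\in Y$ close enough to $f(x)$,
there is $z\in X$ with
\[
  f(z)=y,\qquad d_X(x,z)\leq\Lambda\,d_Y(f(x),y).
\]
\end{lemma}

\begin{proof}
Define $\varepsilon\in(0,1/2)$ by $\Lambda(1-2\varepsilon)=1$. By
\ref{F:density}, there is $\delta>0$ such that $\theta_X>1-(\varepsilon/2)^N$ on
$B_\delta(x)$. Let $d_Y(f(x),y)<\delta/\Lambda$. Since $X$ is proper, the function
\[
  \Phi\coloneqq d_X(x,\cdot)+\Lambda\,d_Y(f(\cdot),y)
\]
attains its minimum at some point $z$, and
\[
  d_X(x,z)\leq\Phi(z)\leq\Phi(x)=\Lambda\,d_Y(f(x),y)<\delta.
\]

Suppose that $f(z)\neq y$. For $0<r<d_Y(f(z),y)$, let $w$ be the point at
distance $(1-\varepsilon)r$ from $f(z)$ on a geodesic from $f(z)$ to $y$. Then
\[
  B_{\varepsilon r}(w)\subset B_r(f(z))\subset B_{2r}(w).
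\]
No point $z'\in B_r(z)$ is mapped into $B_{\varepsilon r}(w)$, since it would
satisfy
\[
  \Phi(z')<\Phi(z)+r-\Lambda(1-2\varepsilon)r=\Phi(z).
\]
Thus $f$ maps $B_r(z)$ into $B_r(f(z))\setminus B_{\varepsilon r}(w)$. By
\eqref{eq:volume} and the Bishop--Gromov inequality at $w$,
\[
  \Hm^N_X(B_r(z))
  \leq\Hm^N_Y\bigl(B_r(f(z))\bigr)-\Hm^N_Y(B_{\varepsilon r}(w))
  \leq\Bigl(1-\frac{v(\varepsilon r)}{v(2r)}\Bigr)\Hm^N_Y\bigl(B_r(f(z))\bigr).
\]
Divide by $v(r)$ and let $r\to0$. As $\theta_Y\leq1$, we get
$\theta_X(z)\leq1-(\varepsilon/2)^N$, which contradicts $z\in B_\delta(x)$.
\end{proof}

Along a generic geodesic of $Y$, only the boundary of $X$ can stop us from
applying this lemma repeatedly.

\begin{proposition}[Lifting up to the boundary]\label{prop:lift}
For all $x\in X$ and $y\in Y$, there is a point $z\in f^{-1}(y)\cup\partial X$
such that
\begin{equation}\label{eq:lift}
  d_X(x,z)+d_Y(f(z),y)\leq d_Y(f(x),y).
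\end{equation}
\end{proposition}

\begin{proof}
Set $E\coloneqq f(X^\circ\setminus\Reg(X))$. Since $f$ is Lipschitz,
\ref{F:strata} gives $\Hm^{N-1}_Y(E)=0$.

Assume first that $x$ is regular and that some unit-speed geodesic
$\sigma\colon[0,L]\to Y$ from $f(x)$ to $y$ avoids $E$ at all positive times. Fix
$\Lambda>1$. The set
\[
  \bigl\{(z,t)\in X\times[0,L]\;:\;f(z)=\sigma_t,\ d_X(x,z)\leq\Lambda t\bigr\}
\]
is compact and contains $(x,0)$. Choose an element $(z,t)$ with $t$ maximal. The
point $z$ is regular or lies in $\partial X$, because $z=x$ if $t=0$, and
$f(z)\notin E$ if $t>0$. If $z$ were regular and $t<L$, then for small $s>0$
Lemma~\ref{lem:solve} would give $z'$ with $f(z')=\sigma_{t+s}$ and
$d_X(z,z')\leq\Lambda s$, contrary to the maximality of $t$. Therefore
\begin{equation}\label{eq:almost-lift}
  z\in f^{-1}(y)\cup\partial X,\qquad
  \Lambda^{-1}d_X(x,z)+d_Y(f(z),y)\leq t+(L-t)=d_Y(f(x),y).
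\end{equation}

For arbitrary $x$ and $y$, choose regular points $x_i\to x$. By
Lemma~\ref{lem:avoid} with $p=f(x_i)$, there are points $y_i\to y$ such that the
first case applies to $x_i$ and $y_i$. Let $z_i$ satisfy \eqref{eq:almost-lift}
for $x_i$, $y_i$ and $\Lambda_i=1+1/i$. The sequence $(z_i)$ is bounded, and any
of its limit points $z$ satisfies \eqref{eq:lift}. Since $\partial X$ is closed
and $f$ is continuous, $z\in f^{-1}(y)\cup\partial X$.
\end{proof}

\subsection{Openness and injectivity on the interior}\label{sec:interior}

Let $\rho(x)\coloneqq d_X(x,\partial X)$, with $\rho\equiv\infty$ if
$\partial X=\varnothing$.

\begin{lemma}[Interior rigidity]\label{lem:interior}
Let $x\in X^\circ$. Then $f^{-1}(f(x))=\{x\}$, and for $0<r\leq\rho(x)/3$ the map
$f$ sends $B_r(x)$ isometrically onto $B_r(f(x))$.
\end{lemma}

\begin{proof}
If $d_Y(f(x),y)<\rho(x)$, then the point $z$ in Proposition~\ref{prop:lift}
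satisfies $d_X(x,z)<\rho(x)$. Hence
\begin{equation}\label{eq:preimage}
  z\in X^\circ,\qquad f(z)=y,\qquad d_X(x,z)\leq d_Y(f(x),y).
\end{equation}
As $f$ is $1$-Lipschitz, it follows that $f(B_r(x))=B_r(f(x))$ for all
$0<r\leq\rho(x)$.

Suppose that $f(x')=f(x)$ with $x'\neq x$. For small $r$, the balls $B_r(x)$ and
$B_r(x')$ are disjoint and are both mapped into $B_r(f(x))=f(B_r(x))$. By
\eqref{eq:volume} and the $1$-Lipschitz bound,
\[
  \Hm^N_X(B_r(x))+\Hm^N_X(B_r(x'))\leq\Hm^N_Y\bigl(f(B_r(x))\bigr)
  \leq\Hm^N_X(B_r(x)).
\]
This is absurd, since balls have positive and finite measure. So every point of
$X^\circ$ is the only preimage of its image.

Now let $d_X(x,x')<\rho(x)$, and apply \eqref{eq:preimage} to $y=f(x')$. By what
we just proved, $z=x'$, and thus $d_X(x,x')=d_Y(f(x),f(x'))$. This holds for
every $x\in X^\circ$. If $r\leq\rho(x)/3$, then any $a,b\in B_r(x)$ satisfy
$d_X(a,b)<\rho(a)$, so $f$ preserves their distance.
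\end{proof}

\subsection{Length preservation}\label{sec:length}

Lemma~\ref{lem:interior} shows that $f$ preserves the lengths of curves in
$X^\circ$. To reach the boundary we apply it to the blow-ups of $f$, as is done
in \cite[Lemma~3.5 and Theorem~3.6]{LPQ26}.

In a Euclidean cone, write $|p|$ for the distance from $p$ to the vertex and $sp$
for the dilation of $p$ by $s>0$. By the definition of the cone metric,
\[
  d(p,q)^2=|p|^2+|q|^2-2\langle p,q\rangle,\qquad
  \langle sp,q\rangle=s\langle p,q\rangle,
\]
where $\langle p,q\rangle$ is $|p||q|$ times the cosine of the angle between $p$
and $q$. We need a classical identity.

\begin{lemma}\label{lem:cone}
If $c$ is a local geodesic of speed $\lambda$ in a Euclidean cone, defined on an
interval, then $t\mapsto|c_t|^2-\lambda^2t^2$ is affine.
\end{lemma}

\begin{proof}
The claim is local and invariant under affine changes of parameter, so let
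$c$ be a geodesic on $[0,1]$. Fix $t\in[0,1]$. By the triangle inequality, the
function
\[
  Q(q)\coloneqq(1-t)\,d(q,c_0)^2+t\,d(q,c_1)^2
\]
is at least $t(1-t)\lambda^2$, and it takes this value at $q=c_t$. We have
$Q(sc_t)=|c_t|^2s^2-2bs+a$, where $a=(1-t)|c_0|^2+t|c_1|^2$ and $b$ does not
depend on $s$. Minimality at $s=1$ gives $b=|c_t|^2$. Hence
$t(1-t)\lambda^2=a-|c_t|^2$, that is,
$|c_t|^2-\lambda^2t^2=a-\lambda^2t$, which is affine in $t$.
\end{proof}

\begin{theorem}[Length preservation]\label{thm:length}
At every point $x\in X$,
\begin{equation}\label{eq:pointwise}
  \lim_{z\to x}\frac{d_Y(f(x),f(z))}{d_X(x,z)}=1.
\end{equation}
Consequently, $f$ preserves the lengths of rectifiable curves.
\end{theorem}

\begin{proof}
Let $z_i\to x$ with $r_i\coloneqq d_X(x,z_i)>0$. It suffices to prove
\eqref{eq:pointwise} along a subsequence of $(z_i)$. Let $X_i$ and $Y_i$ be the
spaces $X$ and $Y$ with distances divided by $r_i$, pointed at $x$ and $f(x)$,
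and let $\mu_i$ and $\nu_i$ be their $N$-dimensional Hausdorff measures. By
\ref{F:cones}, we may assume that they converge to $\ncrcd(0,N)$ cones
$(C_X,\mu)$ and $(C_Y,\nu)$. Realize the two convergences in proper ambient
spaces. By the Arzel\`a--Ascoli theorem, we may also assume that there is a
vertex-preserving $1$-Lipschitz map $F\colon C_X\to C_Y$ such that
$f(x_i)\to F(q)$ whenever $X_i\ni x_i\to q$. Finally, we may assume that
$z_i\to p\in C_X$. Then $|p|=1$, and the quotients in \eqref{eq:pointwise}
converge to $|F(p)|$.

We check that $F$ satisfies \eqref{eq:volume}. Let $A\subset C_X$ be compact and
$\delta>0$. In the ambient spaces, let $V$ be the open $\delta$-neighborhood of
$A$ and $W$ the closed $2\delta$-neighborhood of $F(A)$. The convergence of the
maps gives $f(V\cap X_i)\subset W$ for large $i$. By \eqref{eq:volume} and the
weak convergence of the measures,
\[
  \mu(A)\leq\liminf_{i\to\infty}\mu_i(V)\leq\limsup_{i\to\infty}\nu_i(W)
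  \leq\nu(W).
\]
Letting $\delta\to0$ gives $\mu(A)\leq\nu(F(A))$, and the inner regularity of
$\mu$ yields \eqref{eq:volume} for $F$.

Let $q\in\Reg(C_X)$ be different from the vertex. The points $tq$, $t>0$, are
regular as well, so they lie in the interior of $C_X$. By
Lemma~\ref{lem:interior} applied to $F$, the curve $t\mapsto F(tq)$ is a local
geodesic of speed $|q|$ on $(0,\infty)$. By Lemma~\ref{lem:cone}, the function
\[
  h(t)\coloneqq|F(tq)|^2-t^2|q|^2
\]
is affine. Since $|F(tq)|\leq t|q|$, we have $|h(t)|\leq t^2|q|^2$, and letting
$t\to0$ shows that both coefficients of $h$ vanish. Thus $|F(q)|=|q|$. Regular
points are dense, so $|F(p)|=|p|=1$. This proves \eqref{eq:pointwise}.

If $\gamma$ is a rectifiable curve parametrized by arc length, then
\eqref{eq:pointwise} shows that the Lipschitz curves $\gamma$ and $f\circ\gamma$
have the same metric speed almost everywhere. They therefore have the same
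length.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is contained in Theorem~\ref{thm:length}.

For (b), set $U\coloneqq f(X^\circ)$. By Lemma~\ref{lem:interior},
$f|_{X^\circ}$ is an open map and a bijection onto $U$, and both it and its
inverse preserve distances locally. It therefore induces a length-preserving
bijection between the curves in $X^\circ$ and the curves in $U$. Together with
Lemma~\ref{lem:interior-metric}, this gives
\begin{equation}\label{eq:intrinsic}
  d^\ell_U(f(x),f(x'))=d^\ell_{X^\circ}(x,x')=d_X(x,x')
  \qquad\text{for all }x,x'\in X^\circ,
\end{equation}
which proves (b). Since the boundary is a local metric notion,
Lemma~\ref{lem:interior} also gives $U\subset Y^\circ$.

For (c), note that (iii) implies (ii) because isometries preserve the boundary,
and that (ii) contains (i). Assume (i). We claim that $U$ is closed in $Y^\circ$.
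Given $y\in\overline U\cap Y^\circ$, choose $x\in X^\circ$ with
$d_Y(f(x),y)<d_Y(y,\partial Y)$, and let $z$ be as in
Proposition~\ref{prop:lift}. By \eqref{eq:lift}, $d_Y(f(z),y)<d_Y(y,\partial Y)$,
so $f(z)\notin\partial Y$. Then $z\notin\partial X$ by (i). Hence $f(z)=y$ and
$y\in U$, as claimed.

The set $U$ is also open and non-empty, and $Y^\circ$ is connected, so
$U=Y^\circ$. Now \eqref{eq:intrinsic} and Lemma~\ref{lem:interior-metric} for $Y$
show that $d_Y(f(x),f(x'))=d_X(x,x')$ on $X^\circ$, and by density on all of $X$.
The image $f(X)$ is then complete and contains the dense set $Y^\circ$, so it
equals $Y$. This proves (iii).
\end{proof}

\end{document}
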